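\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\bar\partial}
\newcommand{\st}{{*}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Complex structures without topology}
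\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define complex structures on a bare measure space, by means of a differential and a Hodge star, and we prove that each of them is rectified by a unique compact Riemann surface. No topology, dimension or ellipticity bound is assumed. We apply this to quotients of Riemann surfaces, to diffusions and to positive currents.
\end{abstract}

\maketitle

\noindent\emph{Riemann virtually puts equality signs between two-dimensional potential theory and complex function theory (L.V. Ahlfors)}

\tableofcontents

\section{Introduction}\label{intro}

A Riemann surface is normally built in three layers. The topology comes first, then the atlas, and the Dirichlet integral comes last. This order is ill suited to quotients. When a dense family of holes in the sphere is sewn up, there may be no open set left on which to write down a chart. Functions, on the other hand, pass to any quotient: one keeps those that respect the identifications.

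In \cite{PM}, R. P\'erez-Marco gives complex structures to certain quotients of this kind. He obtains them indirectly, as limits of degenerating quasi-conformal deformations which are controlled by the potential of a thin Cantor set. He also explains what he considers the real problem. A complex structure ought to be more primitive than a topology. The classical definition should be the restriction to manifolds of a general one, which was missing. Even the class of Lebesgue measure should be a consequence of the complex structure.

In this article we give such a definition for compact Riemann surfaces. It refers only to functions, to their differentials and to the operation of conjugation. We prove that the topology, the dimension, the charts and the Lebesgue class can all be deduced from it.

\medskip

\textbf{Rectification of a measure space.}

\medskip

Let $(X,m)$ be a probability space. Suppose that we have a space $F$ of measurable functions, and a closed operator $d$ obeying the chain rule, which sends $F$ to square integrable sections of a field of Hilbert spaces $(T_x)_{x\in X}$. These spaces may have any dimension, finite or infinite. We ask that only the constants have zero differential, and that $F$ and $dF$ generate the measurable sets and the spaces $T_x$. Let $\st$ be a field of orthogonal operators with $\st^2=-1$, and write $\alpha\wedge\beta=(\st\alpha\cdot\beta)\,m$. We call $(F,d,\st)$ a \emph{measurable complex structure of genus $g$} if the following hold.

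\begin{itemize}
\item[(S)] \emph{Stokes' formula:} $\int du\wedge dv=0$ for all $u,v\in F$.
\item[(G)] \emph{Finite genus:} the sections orthogonal to all $du$ and all $\st du$ form a space of finite dimension $2g$.
\item[(R)] \emph{Compactness:} every sequence in $F$ with $|u_n|\le 1$ and $\|du_n\|\le1$ has a subsequence converging almost everywhere.
\end{itemize}

The details are in section \ref{prelim}. The Sobolev space of a compact Riemann surface is an example, by Hodge theory. Our main result is that there are no others.

\begin{theorem}\label{main}
Let $(F,d,\st)$ be a measurable complex structure of genus $g$ on $(X,m)$. There exist a compact connected Riemann surface $\Sigma$ of genus $g$, a constant $\lambda>0$ and a measurable map $\pi:X\to\Sigma$ with the following properties.
\begin{itemize}
\item[(i)] The map $E\mapsto\pi^{-1}(E)$ is an isomorphism from the Borel sets of $\Sigma$ modulo sets of zero area onto the measurable sets of $X$ modulo null sets.
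\item[(ii)] $F=\{\psi\circ\pi\,;\ \psi\in W^{1,2}(\Sigma)\}$.
\item[(iii)] There is a measurable field of linear isomorphisms $\pi^*:T^*_{\pi(x)}\Sigma\to T_x$, commuting with $\st$, such that $d(\psi\circ\pi)=\pi^*d\psi$ and
$$
\int_X|d(\psi\circ\pi)|^2\,dm=\lambda\int_\Sigma d\psi\wedge\st d\psi .
$$
\end{itemize}
The pair $(\Sigma,\pi)$ is unique up to a biholomorphism.
\end{theorem}

We call $\pi$ the \emph{rectification}. For $g=0$ it identifies $X$ with the Riemann sphere, uniquely up to a M\"obius transformation. None of the three axioms can be dropped (Remark \ref{sharp}).

If $X$ already has a topology, we can compare it with that of $\Sigma$. This is done in section \ref{topology}. Suppose for instance that $X$ is a locally connected compact metric space, that $m$ has full support, that the continuous elements of $F$ are dense and separate points, and that a function with zero differential on an open set is locally constant there. Then $\pi$ is a homeomorphism. So the fact that $X$ is a surface is part of the conclusion.

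In section \ref{pastings} we treat arbitrary pastings of an open Riemann surface. We show that a pasting produces a compact Riemann surface, with a seam of zero area, exactly when its exact forms are a Lagrangian subspace up to finite dimension. In section \ref{further} we characterize the uniformly elliptic energies on closed oriented surfaces by a duality between gradients and divergence free fields, and we give an analytic condition which forces a closed positive current to be a curve.

Two other properties are asked of a general theory in \cite{PM}: structures induced on subsets such as hedgehogs, and a compactness theorem in the manner of Gromov. We do not treat them here.

\section{Preliminaries.}\label{prelim}

\subsection{Differential calculus on a measure space.}\label{calculus}

The notions in this section come from the theory of Dirichlet forms, see \cite{BH} and \cite{CS}. We prove the little that we need.

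Let $(X,m)$ be a finite measure space and let $(T_x)$ be a measurable field of separable real Hilbert spaces. A \emph{form} is a square integrable section. We denote by $H$ the Hilbert space of forms, by $\alpha\cdot\beta$ the pointwise scalar product and by $\langle\alpha,\beta\rangle$ its integral. Sets and functions are taken modulo null sets. A function defined on a subset is extended by zero when necessary.

\begin{definition}\textbf{(Calculus).}
A calculus is a vector space $F$ of real measurable functions, containing the constants, together with a linear map $d:F\to H$ such that:
\begin{itemize}
\item[(C1)] If $u=(u_1,\dots,u_k)\in F^k$ and $\phi\in C^1(\RR^k)$ has bounded gradient, then $\phi(u)\in F$ and $d\phi(u)=\sum_i\partial_i\phi(u)\,du_i$.
\item[(C2)] If $u_n\in F$, $u_n\to u$ in measure and $du_n\to\alpha$ in $H$, then $u\in F$ and $du=\alpha$. We then say that $u_n\to u$ in $F$.
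\end{itemize}
The calculus is compact if it satisfies {\rm(R)}. It is connected if only the constants have zero differential. It is non-degenerate if $F$ generates the $\sigma$-algebra, $T_x\ne0$ almost everywhere, and the only form pointwise orthogonal to every $du$ is $0$.
\end{definition}

\begin{proposition}\label{basic}
In any calculus the following hold.
\begin{itemize}
\item[(a)] If $u_n\in F$, $u_n\to u$ in measure and $\|du_n\|$ is bounded, then $u\in F$ and $du_n\to du$ weakly.
\item[(b)] If $u\in F$ and $N\subset\RR$ is a Borel set of zero length, then $du=0$ on $u^{-1}(N)$. The chain rule holds for Lipschitz functions of one variable.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), consider any subsequence along which $u_n$ converges almost everywhere and $du_n$ converges weakly, and apply (C2) to suitable convex combinations of its tails. For (b) we may assume that $N$ is compact. Let $\phi_n(0)=0$, where the $\phi_n'$ are continuous, have compact support and decrease to $\one_N$. Then $\phi_n(u)\to0$ and $d\phi_n(u)\to\one_N(u)du$, so this form vanishes. The last assertion now follows by mollification.
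\end{proof}

In particular $du=dv$ on the set $\{u=v\}$. We refer to this as \emph{locality}. The space $F$ is a lattice, and the truncations $\max(-n,\min(u,n))$ converge to $u$ in $F$. The bounded elements form an algebra $F_b$ on which Leibniz's rule holds.

\begin{remark}
Compactness is a mild condition. For the calculus of a symmetric diffusion on a probability space, it holds as soon as the semigroup $(P_t)$ has a kernel. Indeed $\|u-P_tu\|^2\le t\|du\|^2$, and $P_t$ then sends bounded weak-$*$ convergent sequences to sequences converging almost everywhere.
\end{remark}

\subsection{Connected components.}\label{components}

A compact calculus has a substitute for connected components. In classical potential theory it corresponds to the components of a finely open set.

\begin{definition}\textbf{(Irreducible set).}
A set $A$ of positive measure is irreducible if every $u\in F$ with $du=0$ on $A$ is constant on $A$.
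\end{definition}

Let $\eta\in F_b$ be non-negative and not zero. We denote by $\cC(\eta)$ the space of bounded measurable functions $\xi$ on $\{\eta>0\}$ such that
$$
\xi\eta\in F,\qquad d(\xi\eta)=\xi\,d\eta .
$$
These play the role of locally constant functions.

\begin{proposition}\label{comp}
Assume that the calculus is compact.
\begin{itemize}
\item[(a)] The set $\{\eta>0\}$ has an at most countable partition into sets of positive measure, called its components, such that $\cC(\eta)$ consists of the bounded functions which are constant on each component. Every component is irreducible.
\item[(b)] Let $C$ be a component, and let $w_n\in F$ be such that $\|\one_C\,dw_n\|$ is bounded. Then a subsequence converges almost everywhere on $C$, either to a finite function, or identically to $+\infty$, or identically to $-\infty$.
\item[(c)] If the calculus is also connected, then $dF$ is closed in $H$.
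\end{itemize}
\end{proposition}

\begin{proof}
(a) By (C2), $\cC(\eta)$ is stable under bounded almost everywhere limits. It is an algebra, because for $\xi_1,\xi_2\in\cC(\eta)$ and $\eps\to0$,
$$
d\,\frac{(\xi_1\eta)(\xi_2\eta)}{\eta+\eps}
=\xi_1\xi_2\Big(\frac{2\eta}{\eta+\eps}-\frac{\eta^2}{(\eta+\eps)^2}\Big)d\eta\ \longrightarrow\ \xi_1\xi_2\,d\eta .
$$
So it is the space of bounded measurable functions of a $\sigma$-algebra. If this $\sigma$-algebra had a non-atomic part, that part would carry a sequence $(\xi_n)$ of independent symmetric signs, and the sequence $(\xi_n\eta)$ would contradict (R). The components are the atoms. If $u\in F_b$ and $du=0$ on a component $C$, then $\one_Cu\in\cC(\eta)$ by Leibniz's rule, so $u$ is constant on $C$. Truncation gives the same for $u\in F$.

(b) Put $\eta_C=\one_C\eta\in F$. By (R) applied to $\eta_C\arctan w_n$, we may assume that $w_n\to w$ on $C$, with values in $[-\infty,+\infty]$. Let $\phi_k$ be equal to $0$ on $[-\infty,k]$, to $1$ on $[2k,+\infty]$, and affine in between. Letting $n\to\infty$ and using Proposition \ref{basic}, we get $\eta_C\phi_k(w)\in F$ and
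$$
\|d(\eta_C\phi_k(w))-\phi_k(w)\,d\eta_C\|=O(1/k).
$$
Letting $k\to\infty$ we see that the indicator of $C\cap\{w=+\infty\}$ is in $\cC(\eta)$. So this set is null or equal to $C$. The same holds for $-\infty$.

(c) For $\eta=1$ the only component is $X$. If $du_n$ converges, subtract from $u_n$ a median, and apply (b) and (C2).
\end{proof}

\subsection{Measurable complex structures.}\label{structures}

\begin{definition}\textbf{(Measurable complex structure).}
A measurable complex structure of genus $g$ is a non-degenerate connected calculus, together with a measurable field $\st$ of orthogonal operators with $\st^2=-1$, for which {\rm(S)}, {\rm(G)} and {\rm(R)} hold.
\end{definition}

Only the class of $m$ matters, since a density can be absorbed in the norms of the spaces $T_x$. The finite signed measure $\alpha\wedge\beta=(\st\alpha\cdot\beta)m$ is antisymmetric in $\alpha$ and $\beta$, and $\alpha\wedge\st\beta=(\alpha\cdot\beta)m$. In the plane we use $\st dx=dy$. Applying (S) to $ab$ and $c$ gives
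\begin{equation}\label{parts}
\int a\,db\wedge dc=-\int b\,da\wedge dc\qquad(a,b\in F_b,\ c\in F).
\end{equation}

A form $\beta$ is \emph{exact} if $\beta\in dF$, and \emph{closed} if $\int\beta\wedge d\xi=0$ for all $\xi\in F$. Let $\cH$ be the space in (G). It is invariant under $\st$. By Proposition \ref{comp}(c), the space of closed forms is $dF\oplus\cH$. So closed forms modulo exact forms have dimension $2g$.

We denote complexifications by a subscript $\CC$. Let $H^{0,1}\subset H_\CC$ be the eigenspace $\st\alpha=i\alpha$. For $w\in F_\CC$ let $\db w=\frac12(dw-i\st dw)$ be the orthogonal projection of $dw$ on $H^{0,1}$. By (S),
\begin{equation}\label{dbar}
\langle dw,dw'\rangle=2\langle\db w,\db w'\rangle .
\end{equation}
Hence the kernel of $\db$ consists of the constants, and its range is closed. A form in $H^{0,1}$ orthogonal to this range lies in $\cH_\CC$. Thus \emph{$\db F_\CC$ has finite codimension in $H^{0,1}$.}

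\begin{remark}\label{sharp}
Each of the following examples satisfies all the requirements except one. The Sobolev space of a compact connected K\"ahler manifold of complex dimension at least two fails only (G). The space $W^{1,2}(\DD)$ fails only (S). Finally take $X=\RR^3/\ZZ^3$, and let $d$ be the differential along a plane to which no non-zero integer vector is orthogonal. Fourier series show that this calculus is connected and that $\cH$ consists of the constant forms. Only (R) fails.
\end{remark}

\subsection{Holomorphic maps and charts.}\label{maps}

We fix a measurable complex structure. Let $S$ be a connected Riemann surface and let $V\subset X$ be measurable.

\begin{definition}\textbf{(Holomorphic map, chart).}
A measurable map $\pi:V\to S$ is holomorphic if there is a measurable field of linear maps $\pi^*:T^*_{\pi(x)}S\to T_x$, commuting with $\st$ and not almost everywhere zero, with the following property. For each $\phi\in C_c^\infty(S)$, the function $\phi\circ\pi$ extended by zero belongs to $F$, and $d(\phi\circ\pi)=\pi^*d\phi$ on $V$.

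Put $V^+=\{x\in V;\ \pi^*\ne0\}$. The map is a chart if every measurable function on $V^+$ is a Borel function of $\pi$.
\end{definition}

The extension by zero makes this a notion of \emph{proper} holomorphic map.

\begin{proposition}\label{holo}
Let $\pi:V\to S$ be holomorphic.
\begin{itemize}
\item[(a)] There is $\lambda>0$ such that $\pi_*(\pi^*a\wedge\pi^*b)=\lambda\,a\wedge b$ for all square integrable $1$-forms $a,b$ on $S$. In particular $\|\pi^*a\|^2=\lambda\|a\|^2$, and $\pi_*(\one_{V^+}m)$ has the same null sets as the area.
\item[(b)] Every fiber of $\pi$ is a null set.
\item[(c)] If $\pi$ is a chart, then $V^+=V$ and $\pi^*$ is an isomorphism almost everywhere. Every $w\in F$ is equal on $V$ to $\psi\circ\pi$, where $\psi\in W^{1,2}_{loc}(S)$ has finite Dirichlet integral, and $dw=\pi^*d\psi$ on $V$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) This is the constancy theorem for currents. The maps $\pi^*$ are conformal or zero. In a local coordinate $x+iy$, the measure $\pi_*(|\pi^*dx|^2m)$ is locally finite, and these measures define a non-zero positive functional on compactly supported $2$-forms. By (S) it vanishes on $d\phi_1\wedge d\phi_2$ for $\phi_1,\phi_2\in C_c^\infty(S)$, hence on the differential of every compactly supported $1$-form. So it is a positive multiple of $\int_S$.

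(b) Let $p\in S$. Choose $\phi_n\in C_c^\infty(S)$ with $\phi_n(p)=1$, with supports shrinking to $p$, and with Dirichlet integrals tending to $0$. By (a) and (C2), the indicator of $\pi^{-1}(p)$ is in $F$ and has zero differential. So it is constant, and by (a) it is not $1$.

(c) Let $w\in F_b$, and write $w=\psi\circ\pi$ on $V^+$ with $\psi$ bounded. If $a$ is a smooth $1$-form with compact support, (a) and \eqref{parts} give
$$
\lambda\int_S\psi\,da=-\int dw\wedge\pi^*a .
$$
Hence $d\psi$ is square integrable and $\lambda\|d\psi\|^2\le\|dw\|^2$. Fix $\phi\in C_c^\infty(S)$, and choose uniformly bounded $\psi_n\in C_c^\infty(S)$ converging to $\phi\psi$ almost everywhere and in Dirichlet norm. By (R) a subsequence of $\psi_n\circ\pi$ converges in $F$ to a function $w'$, with $dw'=\pi^*d(\phi\psi)$. The function
$$
y=(\phi\circ\pi)\,w-w'\in F_b
$$
vanishes on $V^+$ and outside $V$. So for $\theta\in C_c^\infty(S)$ we have $d((\theta\circ\pi)y)=(\theta\circ\pi)dy$. By (R), the set of all such $\theta$ with $|\theta|\le1$ is relatively compact in $L^2(\pi_*(y^2m))$. Its closure contains all Borel functions bounded by $1$, and by (b) the measure $\pi_*(y^2m)$ has no atoms. This is only possible if $y=0$.

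Since $\phi$ is arbitrary, $dw=\pi^*d\psi$ on $V$, the right side being zero outside $V^+$. By non-degeneracy $\pi^*$ is onto $T_x\neq0$ at almost every point of $V$. So $V^+=V$. For unbounded $w$ we use truncation and Poincar\'e's inequality on $S$.
\end{proof}

\subsection{A transport lemma and Fuglede's theorem.}\label{operators}

We have two tools for proving that a holomorphic map is a chart. In the first one, $a$ should be thought of as the derivative of $w$ with respect to a time $t$.

\begin{lemma}\label{transport}
Let $\nu$ be a finite measure and $t$ a bounded measurable function. Let $\cW$ be a linear subspace of $L^2(\nu)\times L^2(\nu)$ which contains no pair $(0,a)$ with $a\ne0$. Assume that
\begin{equation}\label{energy}
\int\chi'(t)\,w^2\,d\nu+2\int\chi(t)\,wa\,d\nu=0
\end{equation}
for all $(w,a)\in\cW$ and $\chi\in C^1(\RR)$. Let $a\in L^2(\nu)$ be such that, for every $s\in\RR$, the function $\one_{\{t<s\}}a$ is the second entry of a pair in $\cW$. Then $a=0$.
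\end{lemma}

\begin{proof}
Choose pairs $(w_s,\one_{\{t<s\}}a)\in\cW$. For large $s$ we get a pair $(w,a)$. Apply \eqref{energy} to $(w-w_s,\one_{\{t\ge s\}}a)$ with $\chi(t)=-(s-t)_+^2$. This shows that $w_s=w$ on $\{t<s\}$. Then \eqref{energy} for $w_s$ and $\chi=1$ gives $\int_{\{t<s\}}wa\,d\nu=0$. As this holds for all $s$, we have $\int t\,wa\,d\nu=0$. Finally \eqref{energy} with $\chi(t)=t$ gives $w=0$, so $a=0$.
\end{proof}

Observe that \eqref{energy} with $\chi(t)=t$ implies
\begin{equation}\label{poincare}
\|w\|_{L^2(\nu)}\le2\,\|t\|_\infty\,\|a\|_{L^2(\nu)} .
\end{equation}

The second tool is classical (\cite{Ru}, Theorem 12.16).

\begin{theorem}{\rm (B. Fuglede)}\label{fuglede}
A bounded operator on a complex Hilbert space which commutes with a bounded normal operator also commutes with the adjoint of the latter.
\end{theorem}

\section{Rectification of measurable complex structures.}\label{rectification}

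\subsection{Introduction.}

The known rectification theorems start from a surface. In the Morrey--Ahlfors--Bers theorem, and in its extensions by O. Lehto \cite{Le} and G. David \cite{Da}, this surface is the plane, and the hypothesis limits the size of the dilatation. The theorems of \cite{PM} also take place on the sphere, under an $O_{AD}$ or a thinness condition. The uniformization theorems of J. Cannon \cite{Ca}, M. Bonk and B. Kleiner \cite{BK}, K. Rajala \cite{Ra}, and D. Ntalampekos and M. Romney \cite{NR} do without the smooth structure. They assume a topological surface, and plane topology is essential to their proofs.

There are also results which recover a surface from an algebra. M. Nakai \cite{Na} showed that a Riemann surface is determined up to quasi-conformal maps by its algebra of Dirichlet finite functions. A. Connes (\cite{Co1}, VI.2) described the conformal structures on a given smooth surface as positive Hochschild cocycles, and our axiom (S) is close to this point of view. His reconstruction theorem \cite{Co2} produces a smooth manifold, from axioms which prescribe its dimension and a smooth calculus. G. Henkin and V. Michel \cite{HM}, and M. Belishev and D. Korikov \cite{BeK}, characterized the Dirichlet-to-Neumann operators of smooth bordered surfaces through boundary values of holomorphic functions. There a smooth boundary curve is given. In Theorem \ref{main} nothing of dimension one or two is given.

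The proof has two parts. In the first one we find a single chart. As in Riemann's method, and as in \cite{Ra}, it is made of the potential $u$ of a condenser and of a conjugate function. Since we have no curves, we replace the Green lines of $u$ by their first integrals. The key observation is that if $\rho$ is a weak first integral, then $\rho\,\st du$ is closed, and a primitive of this form is again a first integral. So the first integrals carry a derivation which can be inverted, and this forces the space of Green lines to be one-dimensional.

In the second part we do not try to cover $X$ by charts. The functions with one pole in the chart define an algebraic curve, and Fuglede's theorem shows that the map from $X$ to this curve, which is one-to-one near the pole, is one-to-one almost everywhere.

\subsection{Local rectification.}\label{local}

We fix a measurable complex structure of genus $g$.

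\begin{theorem}\label{chart}
There exists a chart $z:V\to\DD$.
\end{theorem}

The proof occupies the rest of section \ref{local}.

\subsubsection{The potential and its bands.}

Take a non-constant $w\in F_b$, and $s<t$ such that $\{w<s\}$ and $\{w>t\}$ have positive measure. By Proposition \ref{comp} they contain irreducible sets $A_0$ and $A_1$. A Lipschitz function of $w$ is equal to $0$ on $A_0$ and to $1$ on $A_1$. Among all elements of $F$ with these values, let $u$ minimize $\|du\|$. By truncation, (R) and Proposition \ref{basic}(a), there is such a minimizer with $0\le u\le1$. It satisfies
\begin{equation}\label{harmonic}
\langle du,d\xi\rangle=0\quad\text{for all $\xi\in F$ which vanish on }A_0\cup A_1 .
\end{equation}

\begin{lemma}\label{sides}
For $0<a<1$ the sets $\{u<a\}$ and $\{u>a\}$ are irreducible.
\end{lemma}

\begin{proof}
Let $\eta=(a-u)_+$ and let $C$ be a component of $\{\eta>0\}$. The function $\one_C\eta$ has zero differential on $A_0$, so it is constant there. Hence $C$ contains $A_0$ or is disjoint from it. In the second case \eqref{harmonic} with $\xi=\one_C\eta$ gives $du=0$ on $C$. Then $\one_C\eta$ is constant, which is absurd since it vanishes on $A_1$. So there is only one component. The set $\{u>a\}$ is treated in the same way.
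\end{proof}

From now on $J$, $J'$, etc.\ denote open intervals relatively compact in $(0,1)$. The \emph{components of the band} $\{u\in J\}$, $J=(a,b)$, are those defined by $\eta_J=(u-a)_+(b-u)_+$. Let $C$ be one of them. If $\chi$ is Lipschitz and vanishes outside $J$, then
\begin{equation}\label{cut}
\one_C\chi(u)\in F,\qquad d(\one_C\chi(u))=\one_C\chi'(u)\,du .
\end{equation}
Indeed, when $\chi$ has compact support in $J$, this function is the product of $\one_C\eta_J$ and a Lipschitz function of $u$. The general case follows by approximation.

We note two consequences. First, by \eqref{parts}, the form $\one_C\chi(u)du$ is closed. Second, \eqref{harmonic} gives $\int_C\chi'(u)|du|^2dm=0$. So $u_*(\one_C|du|^2m)$ is a multiple of Lebesgue measure on $J$. It is not zero, since $\one_C\eta_J$ is not constant. Thus $C$ meets every smaller band in a set of positive measure.

\begin{lemma}\label{count}
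A band has at most $2g+1$ components.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_k$ be distinct components of $\{u\in J\}$, and let $(a',b')\Subset J$. Let $\Phi$ be smooth, equal to $0$ below $a'$ and to $1$ above $b'$. The forms $\one_{C_i}\Phi'(u)du$ are closed. Suppose that
$$
\sum_ic_i\one_{C_i}\Phi'(u)\,du=d\xi .
$$
By Lemma \ref{sides}, $\xi$ is equal to a constant $\xi_-$ on $\{u<a'\}$ and to a constant $\xi_+$ on $\{u>b'\}$. Since $C_i$ is irreducible, $\xi-c_i\Phi(u)$ is constant on $C_i$. Hence $c_i=\xi_+-\xi_-$ for every $i$. So the $k$ forms span a space of dimension at least $k-1$ modulo exact forms.
\end{proof}

Choose $J_0$ so that $\{u\in J_0\}$ has the largest possible number of components. Let $J\subset J_0$. By \eqref{cut}, each of these components meets $\{u\in J\}$ in a non-empty union of components, and by maximality it meets it in exactly one. We fix one component of $\{u\in J_0\}$ and denote by $U_J$ its intersection with $\{u\in J\}$. Every $U_J$ is a component of its band.

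The next lemma says that some $U_J$ has the cohomology of an annulus. We say that a function or a form has \emph{compact support in $U_J$} if it vanishes outside $U_{J'}$ for some $J'\Subset J$.

\begin{lemma}\label{annulus}
There is $J\subset J_0$ such that every closed form with compact support in $U_J$ can be written as
$$
d\xi+\one_{U_J}\chi(u)\,du ,
$$
where $\xi\in F$ has compact support in $U_J$ and $\chi\in C_c^\infty(J)$.
\end{lemma}

\begin{proof}
Take disjoint intervals $J_1,\dots,J_{2g+1}\subset J_0$, and suppose that each $J_i$ has a counterexample $\beta_i$. A non-trivial combination $\sum c_i\beta_i$ is equal to an exact form $d\zeta$. We may assume that $c_1=1$. Let $J_1=(a,b)$, and let $\beta_1$ vanish outside $U_{(a',b')}$, where $a<a'<b'<b$. On the irreducible sets $U_{(a,a')}$ and $U_{(b',b)}$, the function $\zeta$ takes constant values $\zeta_-$ and $\zeta_+$. Let $\Phi$ be smooth, equal to $\zeta_-$ below $a'$ and to $\zeta_+$ above $b'$. Let $\chi_1\in C_c^\infty(J_1)$ be equal to $1$ near $[a',b']$, and put
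$$
\xi=\one_{U_{J_1}}\chi_1(u)\,(\zeta-\Phi(u)).
$$
The last factor vanishes at the points of $U_{J_1}$ where $\chi_1'(u)\neq0$. Applying Leibniz's rule to its truncations, we get $\xi\in F$ and $d\xi=\beta_1-\one_{U_{J_1}}\Phi'(u)du$. This contradicts the choice of $\beta_1$.
\end{proof}

\subsubsection{Primitives on the annulus.}

We fix this interval $J$ and put $U=U_J$. Let $\cD$ be the ideal of $F_b$ formed by the functions with compact support in $U$.

Let $F(U)$ be the space of measurable functions $w$ on $U$ for which there exist $w_n\in F$ and a square integrable form $\alpha$ on $U$ such that $w_n\to w$ in measure on $U$, and $dw_n\to\alpha$ in $L^2(U_{J'})$ for all $J'\Subset J$. Let $\chi$ be Lipschitz with compact support in $J$, and let $\phi\in C^1(\RR)$ be bounded with bounded derivative. By \eqref{cut} and (C2), the function $\one_U\chi(u)\phi(w)$ is in $\cD$, and its differential on $U$ is
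$$
\chi'(u)\phi(w)\,du+\chi(u)\phi'(w)\,\alpha .
$$
So $\alpha$ is determined by $w$, and we write $\alpha=dw$.

The space $F(U)$ is a calculus on $U$: (C1) passes to the limit and (C2) follows by a diagonal argument. Multiplication by $\chi(u)$ shows that it is compact. It is also connected. Indeed, if $w$ is bounded and $dw=0$, then $\one_Uw\in\cC(\eta_{J'})$, so $w$ is constant on each $U_{J'}$.

\begin{lemma}\label{primitive}
A square integrable form $\alpha$ on $U$ is the differential of an element of $F(U)$ if and only if
$$
\int_Ud\xi\wedge\alpha=0\quad(\xi\in\cD),\qquad\int_U\chi(u)\,du\wedge\alpha=0\quad(\chi\in C_c^\infty(J)).
$$
\end{lemma}

\begin{proof}
The conditions hold for $dw_n$, so they are necessary. Assume that they hold for $\alpha$. By truncation the first one also holds for unbounded $\xi\in F$ with compact support in $U$. Let $J'\Subset J$, and let $\beta$ be a form which vanishes outside $U_{J'}$ and is orthogonal to $dF$. Then $\st\beta$ is closed, and Lemma \ref{annulus} gives $\langle\alpha,\beta\rangle=\int\alpha\wedge\st\beta=0$. So $\alpha$ is a limit of exact forms in $L^2(U_{J'})$.

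We get $w_n\in F$ with $dw_n\to\alpha$ in $L^2(U_{J'})$ for every $J'\Subset J$. Subtract from $w_n$ a median on one fixed $U_{J'}$. By Proposition \ref{comp}(b) and a diagonal argument, a subsequence converges almost everywhere on $U$ to a finite function.
\end{proof}

\subsubsection{First integrals of the Green lines.}

Let $\nu=\one_U|du|^2m$. For $\xi\in\cD$ put
$$
\xi'=\frac{d\xi\cdot du}{|du|^2}\in L^2(\nu).
$$
We define the weak and the strong first integrals by
\begin{align*}
I&=\Big\{\rho\in L^2(\nu)\,;\ \int\rho\,\xi'\,d\nu=0\ \text{ for all }\xi\in\cD\Big\},\\
G&=\{w\in F(U)\,;\ dw=\rho\,\st du\ \text{ for some }\rho\in L^2(\nu)\}.
\end{align*}
In the second line we write $\rho=\delta w$. We list the properties of these spaces.

\medskip

\textbf{(1)} \emph{$G$ is a compact connected calculus on $(U,m)$. An element of $G$ which vanishes $\nu$-almost everywhere vanishes $m$-almost everywhere.}

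The first assertion is inherited from $F(U)$. In the second one, the differential vanishes on $\{du\ne0\}$ by locality and on $\{du=0\}$ by the definition of $G$, so the function is constant.

\medskip

\textbf{(2)} \emph{$I$ is closed, contains the constants, and is stable under multiplication by any bounded Borel function of an element of $G$.}

The constants are in $I$ by \eqref{harmonic}. If $w\in G$ is bounded and $\xi\in\cD$, then $w\xi\in\cD$ and $(w\xi)'=w\xi'$. So $wI\subset I$, and we pass to bounded limits.

\medskip

\textbf{(3)} \emph{The image of $\delta$ is $I_0=\{\rho\in I\,;\ \int\rho\,d\nu=0\}$.}

For $\alpha=\rho\,\st du$, the first condition of Lemma \ref{primitive} says that $\rho\in I$. Testing it with $\xi=\one_U\chi(u)$ shows that $u_*(\rho\nu)$ is then a multiple of Lebesgue measure on $J$. The second condition says that this multiple is zero.

\begin{lemma}\label{total}
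The functions $\one_{\{u<s\}}\rho$, with $s\in\RR$ and $\rho\in I$, span a dense subspace of $L^2(\nu)$. Moreover $I_0\ne0$.
\end{lemma}

\begin{proof}
Let $\cW$ be the closure of $\{(\xi,\xi');\ \xi\in\cD\}$ in $L^2(\nu)\times L^2(\nu)$. Since $1\in I$ we have $\int(\chi(u)\xi^2)'d\nu=0$, so \eqref{energy} holds with $t=u$. In the same way $\int a\zeta\,d\nu=-\int w\zeta'd\nu$ for $(w,a)\in\cW$ and $\zeta\in\cD$. The space $\cD$ is dense in $L^2(\nu)$, because the algebra $F_b$ generates the $\sigma$-algebra. So $w=0$ implies $a=0$. By \eqref{poincare} the second entries of $\cW$ form a closed subspace, which is therefore $I^\perp$. The first assertion now follows from Lemma \ref{transport}.

By non-degeneracy there is $\xi\in F$ such that $a=(\st du\cdot d\xi)/|du|^2$ is not zero in $L^2(\nu)$. For $\chi\in C_c^\infty(J)$,
$$
\int\chi(u)\,a\,d\nu=\int_U\chi(u)\,du\wedge d\xi=0 .
$$
So the functions of $u$ are not dense in $L^2(\nu)$, and $I$ cannot consist of the constants alone.
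\end{proof}

\subsubsection{The conjugate function.}

By Lemma \ref{total}, (3) and (1), there are a bounded $w\in G$ and $t\in\RR$ with $0<\nu(w>t)<\nu(U)$. By (2) and (3) there is $v_0\in G$ such that $\delta v_0$ is equal to $1$ on $\{w>t\}$ and to a negative constant elsewhere. For $M$ large the function
$$
\eta=\min\big((w-t)_+,\,(M-|v_0|)_+\big)\in G
$$
is not zero. Let $O$ be a component of $\{\eta>0\}$ \emph{for the calculus $G$}. Put $\eta_O=\one_O\eta\in G$, and let $v$ be the truncation of $v_0$ at $\pm M$. Then $0<\nu(O)<\nu(U)$, we have $\one_OI\subset I$ by (2), and
\begin{equation}\label{conj}
dv=\st du\quad\text{on }O .
\end{equation}

\begin{lemma}\label{onedim}
Every $\rho\in I$ coincides on $O$, $\nu$-almost everywhere, with a Borel function of $v$.
\end{lemma}

\begin{proof}
All equalities in this proof hold $\nu$-almost everywhere. We first show that if $w\in G$ and $\delta w=0$ outside $O$, then $w$ is constant outside $O$. We may assume that $w$ is bounded, with mean zero on $U-O$. By (2) and (3), $\one_{U-O}\,w=\delta y$ for some $y\in G$. Since $O$ is irreducible for $G$, we can take $y=0$ on $O$. Let $y_n$ be the truncations of $y$. Then $y_n\delta w=0$, and by (3),
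$$
0=\int\delta(wy_n)\,d\nu=\int w\,\delta y_n\,d\nu\ \longrightarrow\ \int_{U-O}w^2\,d\nu .
$$
This proves the claim.

Now let $\cW$ be the space of pairs $(w,\delta w)$, where $w\in G$ vanishes outside $O$. By the claim and (3), every element of $I_0$ which vanishes outside $O$ is a second entry. For bounded $w$, the equality $\int\delta(\chi(v)w^2)d\nu=0$ is \eqref{energy} with $t=v$, because $\delta v=1$ on $O$. Applying \eqref{poincare} to truncations, we see that every first entry is in $L^2(\nu)$ and that \eqref{energy} holds on all of $\cW$. By (1), $w=0$ implies $\delta w=0$. So Lemma \ref{transport} applies.

The functions $\one_O\psi(v)\in L^2(\nu)$, with $\psi$ Borel, form a closed subspace of $I$. Let $a\in I$ be the difference between $\one_O\rho$ and its projection on this subspace. For every $s$, the function $\one_{\{v<s\}}a$ is in $I_0$ and vanishes outside $O$. Hence $a=0$.
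\end{proof}

\begin{proof}\textbf{(Theorem \ref{chart}).}
By Lemmas \ref{total} and \ref{onedim}, every measurable function is, $\nu$-almost everywhere on $O$, a function of $z=u+iv$. It remains to find a rectangle over which $z$ is proper.

By Lemma \ref{onedim}, $\eta_O=\psi(v)$ $\nu$-almost everywhere on $O$. The measure $\sigma=v_*(\one_O\nu)$ is absolutely continuous, by \eqref{conj} and Proposition \ref{basic}(b). For $k=1,2$ and $\chi\in C_c^\infty(\RR)$, property (3) gives
$$
\int\chi'\psi^k\,d\sigma=-\int_O\chi(v)\,\delta(\eta_O^k)\,d\nu .
$$
So the derivative of $\psi^k\sigma$ is an integrable function, and $\psi^k\sigma$ has a continuous density $p_k$. Both densities are positive $\sigma$-almost everywhere. Hence there are $c>0$ and a bounded open interval $J^*$ on which $p_1>0$ and $p_2\ge cp_1$.

Put $V=O\cap\{v\in J^*\}$. Then $\nu(V)>0$, and $\eta_O\ge c$ $\nu$-almost everywhere on $V$. For $\chi\in C_c^\infty(J^*)$, apply (1) to $\chi(v)\,\eta_O\,(c-\eta_O)_+\in G$. We find that $\eta_O\ge c$ $m$-almost everywhere on $V$. Therefore, for $\phi\in C_c^\infty(J\times J^*)$,
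$$
\one_V\,\phi(u,v)=\phi(u,v)\min(1,\eta_O/c)\quad\text{on }U .
$$
The right side is a bounded element of $F(U)$ with compact support, so it belongs to $F$. Together with \eqref{conj}, this shows that $z:V\to J\times J^*$ is holomorphic, with $V^+=V\cap\{du\neq0\}$. It is a chart by the first sentence of the proof. We restrict it to the preimage of a disk and rescale.
\end{proof}

\subsection{Global rectification.}\label{global}

We now prove the existence part of Theorem \ref{main}. We fix a chart $z:V\to\DD$. By Proposition \ref{holo}(c), the elements of $F$ are ordinary Sobolev functions of $z$ on $V$.

\subsubsection{Functions with one pole.}

A \emph{cutoff} is a function $\kappa\in C_c^\infty(\DD)$ equal to $1$ near $0$. We also write $\kappa$ for $\kappa\circ z\in F$. Let $\cM$ be the space of measurable functions $f:X\to\CC$ with the following two properties.
\begin{itemize}
\item On $V$, $f$ is a meromorphic function of $z\in\DD$ with no pole except possibly at $0$.
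\item For every cutoff, $f_\kappa=(1-\kappa)f$ belongs to $F_\CC$, and $\db f_\kappa=0$ outside $V$.
\end{itemize}
By locality $df$ is defined almost everywhere, and $d\Im f=\st d\Re f$. The \emph{order} of $f$ is the order of its pole.

\begin{lemma}\label{mero}
Every $f\in\cM$ is bounded outside $\{|z|<r\}$, for each $r\in(0,1)$. The space $\cM$ is an algebra without zero divisors. Its elements without pole are constant, and it has elements of every sufficiently large order.
\end{lemma}

\begin{proof}
Let $\kappa$ be supported in $\{|z|<r\}$, and let $M$ be a bound for $|f_\kappa|$ on this set. The function $y=(\Re f_\kappa-M)_+$ vanishes there. By (S),
$$
\|dy\|^2=\int dy\wedge\st d\Re f_\kappa=\int dy\wedge d\Im f_\kappa=0 .
$$
So $y=0$. We apply the same argument to $-f$ and $\pm if$ and obtain the bound. Leibniz's rule then shows that $\cM$ is an algebra.

If $f$ has no pole, then $f\in F_\CC$ and $\db f=0$, so $f$ is constant. In particular an element of $\cM$ is determined by its Laurent series at $0$, and there are no zero divisors.

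Fix $\kappa$. The polynomials $q$ for which the form $q(1/z)\,\db\kappa$ is equal to $\db w$, for some $w\in F_\CC$, form a subspace of finite codimension. This subspace contains polynomials of all large degrees. For such a polynomial, $\kappa\,q(1/z)-w$ is in $\cM$ by Weyl's lemma, and its order is the degree of $q$.
\end{proof}

Choose $f,h\in\cM$ of orders $n\ge1$ and $n+1$. The elements of order at most $N$ form a space of dimension at most $N+1$. So for large $k$ the $(k+1)^2$ monomials $f^ih^j$, $0\le i,j\le k$, are linearly dependent. As there are no zero divisors, $P(f,h)=0$ for an irreducible polynomial $P$.

Let $\Sigma$ be the compact Riemann surface of the curve $P=0$, and let $\hat f,\hat h$ be the two coordinates, viewed as meromorphic functions on $\Sigma$. The regular points of the affine curve form an open set $S\subset\Sigma$ with finite complement.

If $\Phi\in C_c^\infty(\CC^2)$, then $\Phi(f,h)\in F$. Indeed it is equal to $(1-\kappa)\Phi(f_{\kappa'},h_{\kappa'})$, where $\kappa$ has small support and is equal to $1$ on the support of $\kappa'$. In the same way we see that $f:X\to\CC$ is a holomorphic map, so its fibers are null. Hence
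$$
\pi=(f,h)
$$
takes its values in $S$ almost everywhere. It is a holomorphic map from $X$ to $S$. Indeed every $\phi\in C_c^\infty(S)$ extends to a function $\Phi$ as above. Moreover the pull-back of covectors of $\CC^2$ defined by $df$ and $dh$ commutes with $\st$ and annihilates $dP$, so it descends to $T^*S$. Since $df=\pi^*d\hat f$, we have $X^+=\{df\ne0\}$.

On $V$ we have $\pi=j\circ z$ for a holomorphic map $j:\DD\to\Sigma$. Its local degree at $0$ divides $n$ and $n+1$. So $j$ is injective on a disk $\{|z|<r\}$. By Lemma \ref{mero}, for $R$ large the set
$$
D=\{|f|>R\}=\pi^{-1}\{|\hat f|>R\}
$$
is the preimage under $z$ of a connected neighborhood of $0$ in this disk. It follows that $D$ is irreducible, that every measurable function on $D$ is a function of $\pi$, and that every form vanishing outside $D$ is equal to $\pi^*b$ for a square integrable form $b$ on $\Sigma$.

\subsubsection{The map to the curve is a chart.}

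Let $L$ be the complex Hilbert space $L^2(X-D,|df|^2m)$, and let $L_\perp\subset L$ be the orthogonal complement of the functions of $\pi$. Multiplication by $f$ is a bounded normal operator on $L$. The subspace $L_\perp$ is invariant under multiplication by $f$ and by $\bar f$. We have to show that $L_\perp=0$.

\begin{lemma}\label{hardy}
There is a constant $C$ such that $\|w\|_L\le C\|dw\|$ for every $w\in F_\CC$ which vanishes on $D$. For such $w$, the functions $fw$ and $\bar fw$ belong to $F_\CC$ and obey Leibniz's rule.
\end{lemma}

\begin{proof}
Write $f_\kappa=x+iy$, where $\kappa$ is supported in $D$. Outside $D$ we have $|x|\le R$ and $dy=\st dx$. For $w$ real and bounded, \eqref{parts} gives
$$
\|w\,dy\|^2=\int w^2\,dx\wedge dy=-\int x\,d(w^2)\wedge dy\le2R\,\|dw\|\,\|w\,dy\| .
$$
This proves the inequality for such $w$. The general case follows by truncating real and imaginary parts. If $w_n$ are these truncations, the inequality shows that $f_\kappa w_n$ and $\bar f_\kappa w_n$ converge in $F_\CC$.
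\end{proof}

Let $L_0$ be the set of $a\in L_\perp$ for which the problem
\begin{equation}\label{problem}
\db w=a\,d\bar f,\qquad w\in F_\CC,\qquad w=0\text{ on }D
\end{equation}
has a solution. The solution is unique, and we denote it by $Ka$. By \eqref{dbar} and Lemma \ref{hardy}, $K:L_0\to L$ is bounded, $L_0$ is invariant under multiplication by $f$, and $K(fa)=fKa$.

\begin{lemma}\label{codim}
The subspace $L_0$ has finite codimension in $L_\perp$.
\end{lemma}

\begin{proof}
Let $a\in L_\perp$, and let $b$ be a square integrable form on $\Sigma$. The pointwise Hermitian product of $d\bar f$ and $\pi^*b$ is $|df|^2$ times a function of $\pi$, whose restriction to $X-D$ lies in $L$. So $a\,d\bar f$ is orthogonal to $\pi^*b$.

For $a$ in a subspace of finite codimension we can solve $\db w=a\,d\bar f$. Let $\pi^*b$ now be the orthogonal projection of $dw$ on the closed subspace of pulled back forms. For $\phi\in C_c^\infty(S)$, the form $dw$ is orthogonal to $d(\phi\circ\pi)$ by \eqref{dbar}, and to $\st d(\phi\circ\pi)$ by (S). Since $C_c^\infty(S)$ is dense in $W^{1,2}(\Sigma)$, the form $b$ is harmonic on $\Sigma$. It depends linearly on $a$, so it vanishes on a further subspace of finite codimension. When $b=0$, the form $dw$ is orthogonal to $\one_Ddw$. Then $w$ is constant on $D$, and we subtract this constant.
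\end{proof}

\begin{proposition}\label{perp}
We have $L_\perp=0$.
\end{proposition}

\begin{proof}
Multiplication by $f$ acts on the finite dimensional space $L_\perp/L_0$. So there is a polynomial $Q\ne0$ with $Q(f)L_\perp\subset L_0$. Define a bounded operator on $L$ by $a\mapsto K(Q(f)a)$ on $L_\perp$, and by $0$ on its orthogonal complement. It commutes with multiplication by $f$. By Theorem \ref{fuglede} it commutes with multiplication by $\bar f$.

Let $a\in L_\perp$, and put $w=K(Q(f)a)$ and $w'=K(Q(f)\bar fa)$. We have just seen that the two elements $w'$ and $\bar fw$ of $F_\CC$ agree on $X^+$. By locality, on $X^+$,
$$
0=\db(\bar fw)-\db w'=w\,d\bar f .
$$
So $w=0$ on $X^+$. By locality again, $Q(f)\,a\,d\bar f=\db w=0$ on $X^+$. Since the fibers of $f$ are null, $a=0$.
\end{proof}

\begin{proof}\textbf{(Theorem \ref{main}, existence).}
By Proposition \ref{perp} and the properties of $D$, the map $\pi:X\to S$ is a chart. Proposition \ref{holo} gives (i), and shows that $\pi^*$ is an isomorphism. It also shows that each $w\in F$ is equal to $\psi\circ\pi$, with $dw=\pi^*d\psi$ and $\|dw\|^2=\lambda\|d\psi\|^2$. Since $\Sigma-S$ is finite, $\psi\in W^{1,2}(\Sigma)$. Conversely every $\psi\in W^{1,2}(\Sigma)$ is a limit of elements of $C_c^\infty(S)$, so $\psi\circ\pi\in F$ by (C2). This proves (ii) and (iii). Finally $\pi^*$ identifies the harmonic forms of $\Sigma$ with $\cH$, so $\Sigma$ has genus $g$.
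\end{proof}

\subsection{Rectification of topological spaces.}\label{topology}

In this section $X$ is a separable metrizable space, $m$ is a Borel measure with full support, and $\pi$ is any map with the properties (i)--(iii) of Theorem \ref{main}. By Poincar\'e's inequality, convergence in $F$ is the same as convergence in the norm of $W^{1,2}(\Sigma)$.

We say that $X$ is \emph{locally irreducible} if every point has a basis of irreducible open neighborhoods. A point is \emph{polar} if there is a sequence tending to $0$ in $F$, each term of which is equal to $1$ on a neighborhood of the point.

\begin{lemma}\label{circles}
Let $\zeta$ be a coordinate on $\Sigma$ defined near a closed disk $\{|\zeta|\le r_2\}$, and let $0<r_1<r_2$. Let $A\subset\Sigma$ have positive area both in $\{|\zeta|<r_1\}$ and outside $\{|\zeta|\le r_2\}$. If $\pi^{-1}(A)$ is irreducible, then for almost every $r\in(r_1,r_2)$ the circle $|\zeta|=r$ meets $A$ in a set of positive length.
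\end{lemma}

\begin{proof}
Let $E\subset(r_1,r_2)$ be the set of exceptional radii. The function $|E\cap(0,|\zeta|)|$, extended by the constant $|E|$, is Lipschitz on $\Sigma$. Its differential vanishes almost everywhere on $A$. So it is constant on $A$, and $|E|=0$.
\end{proof}

\begin{proposition}\label{continuity}
If $X$ is locally irreducible and all its points are polar, then $\pi$ agrees almost everywhere with a continuous map.
\end{proposition}

\begin{proof}
For $B\subset X$ open, let $Z(B)$ be the support of $\pi_*(\one_Bm)$. For $x\in X$, let $Z(x)$ be the intersection of the sets $Z(B)$ over the neighborhoods of $x$. It is not empty. Suppose that it contains two points, and separate them by a coordinate annulus. Let $\psi_n\circ\pi\to0$ in $F$, each term being equal to $1$ on an irreducible neighborhood of $x$. By Lemma \ref{circles}, $\psi_n$ takes the value $1$ on almost every circle of the annulus. On such a circle the integral of $\psi_n^2+|d\psi_n|^2$ is bounded below by a positive constant. This contradicts $\psi_n\to0$ in $W^{1,2}(\Sigma)$.

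So $Z(x)$ is a point $\tilde\pi(x)$, and $Z(B)$ shrinks to this point when $B$ shrinks to $x$. We have $\tilde\pi(B)\subset Z(B)$, so $\tilde\pi$ is continuous. Also $\pi\in Z(B)$ almost everywhere on $B$. Covering $X$ by countably many $B$ with $Z(B)$ small, we get $\pi=\tilde\pi$ almost everywhere.
\end{proof}

\begin{corollary}\label{embedding}
Suppose that $X$ is a Riemann surface with at most countably many components, and that $m$ is in the class of the area. Suppose that $C_c^\infty(X)\subset F\subset W^{1,2}_{loc}(X)$, with the usual differential, star and Dirichlet integral. Then $\pi$ is a conformal embedding whose image has full area.
\end{corollary}

\begin{proof}
Disks are irreducible and points are polar, so we may take $\pi$ continuous. By (ii) and (iii) it is locally a Sobolev solution of the Cauchy--Riemann equations. So it is holomorphic, and by (i) it is open and its image has full area. Let $B_1,B_2$ be disjoint open sets. By (i), $B_1=\pi^{-1}(E)$ up to a null set, and then $E$ contains almost all of $\pi(B_1)$. So the open set $B_2\cap\pi^{-1}(\pi(B_1))$ is null, hence empty. Thus $\pi$ is injective.
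\end{proof}

\begin{proof}\textbf{(Theorem \ref{main}, uniqueness).}
If $\pi':X\to\Sigma'$ is another rectification, then $\pi'=\tau\circ\pi$ by (i), and $\tau$ is a rectification of the standard structure of $\Sigma$. By Corollary \ref{embedding} it is a biholomorphism.
\end{proof}

\begin{theorem}\label{homeo}
Let $X$ be a compact metrizable space with a Borel probability measure of full support and a measurable complex structure. Assume that $F\cap C(X)$ is dense in $F$ and separates the points of $X$. Then the rectification agrees almost everywhere with a homeomorphism from $X$ onto $\Sigma$ if and only if $X$ is locally irreducible.
\end{theorem}

\begin{proof}
The condition is necessary because disks in $\Sigma$ are irreducible. Assume that it holds.

We first show that every $x\in X$ is polar. Suppose that evaluation at $x$, defined on $F\cap C(X)$, were bounded in the norm of $W^{1,2}(\Sigma)$. It would extend to a bounded functional $\ell$ on $F$. If $\phi\in C^1(\RR)$ has bounded derivative, then $w\mapsto\phi(w)$ is continuous on $F$, so $\ell(\phi(w))=\phi(\ell(w))$. Hence $\ell$ would restrict to a character of $C^\infty(\Sigma)$, that is, to the evaluation at a point of $\Sigma$. But such an evaluation is unbounded. So there are $w_n\in F\cap C(X)$ with $w_n(x)=2$ and $w_n\to0$ in $F$. The functions $\min(1,|w_n|)$ show that $x$ is polar.

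By Proposition \ref{continuity} we may take $\pi$ continuous. Its image is compact and has full area, so $\pi$ is onto. Suppose that $x_0\ne x_1$ have the same image $p$. There are irreducible neighborhoods $B_0,B_1$ of these points, and $\psi\circ\pi\in F$ equal to $0$ on $B_0$ and to $1$ on $B_1$. Write $B_i=\pi^{-1}(A_i)$ modulo null sets. By continuity, each $A_i$ has positive area in every neighborhood of $p$. By Lemma \ref{circles}, almost every small circle centered at $p$ meets both $A_0$ and $A_1$ in positive length. So $\psi$ has oscillation at least $1$ on these circles. Its Dirichlet integral is then at least a multiple of $\int_0dr/r=\infty$, which is impossible. So $\pi$ is injective.
\end{proof}

If $X$ is locally connected, and functions with zero differential on an open set are locally constant there, then connected open sets are irreducible. This gives the statement made in the introduction.

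\subsection{Rectification of pastings.}\label{pastings}

Let $\Omega$ be a Riemann surface with at most countably many components. For example $\Omega$ can be an open subset of the sphere, with a conformal structure that is only locally quasi-conformal. We describe a way of sewing its boundary by the space of functions that survive.

\begin{definition}\textbf{(Pasting).}
A pasting of $\Omega$ is a vector space $F\subset W^{1,2}_{loc}(\Omega)$ of real functions with finite Dirichlet integral, which contains the constants and $C_c^\infty(\Omega)$, is stable under $u\mapsto|u|$, satisfies {\rm(C2)}, and contains no locally constant function other than the constants.
\end{definition}

The square integrable $1$-forms on $\Omega$ carry the symplectic form $\int\alpha\wedge\beta$. We denote by $(dF)^\circ$ the annihilator of $dF$ for this form.

\begin{theorem}\label{paste}
For a pasting $F$ of $\Omega$ and an integer $g\ge0$, the following conditions are equivalent.
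\begin{itemize}
\item[(a)] $dF$ is a subspace of codimension $2g$ of $(dF)^\circ$.
\item[(b)] There is a conformal embedding $\pi$ of $\Omega$ onto a set of full area in a compact connected Riemann surface $\Sigma$ of genus $g$, such that $F=\{\psi\circ\pi\,;\ \psi\in W^{1,2}(\Sigma)\}$.
\end{itemize}
The embedding is determined by $F$ up to a biholomorphism of the target.
\end{theorem}

\begin{proof}
Hodge theory on $\Sigma$ shows that (b) implies (a). Assume (a). Take a probability measure $m$ in the class of the area, and norm the cotangent planes so that $|\alpha|^2m=\alpha\wedge\st\alpha$.

We check (C1). A Lipschitz function $\phi$ on $\RR^k$ is the pointwise limit of the functions
$$
\phi_n(x)=\min_{i\le n}\big(\phi(p_i)+C\|x-p_i\|_1\big),
$$
where $(p_i)$ is dense and $C$ is a Lipschitz constant. For $u\in F^k$, the functions $\phi_n(u)$ belong to the lattice $F$ and have bounded Dirichlet integrals. The proof of Proposition \ref{basic}(a) uses only (C2), so $\phi(u)\in F$.

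Thus $F$ is a connected calculus. It is non-degenerate because it contains $C_c^\infty(\Omega)$, and compact by Rellich's theorem on disks. Condition (a) gives (S) and (G). We conclude by Theorem \ref{main} and Corollary \ref{embedding}.
\end{proof}

So the pastings that give the Riemann sphere are exactly those for which $dF$ is Lagrangian. Nothing is assumed about the topology of the quotient. When $\Omega$ is an open dense subset of a compact metrizable space $X$, the natural candidate for $F$ is the closure of the continuous functions on $X$ with finite Dirichlet integral on $\Omega$. If this is a pasting which satisfies (a), and these functions separate points, then Theorem \ref{homeo} decides whether $X$ itself is the Riemann surface.

For $\Omega=\DD$ the theorem can be read on the boundary. Consider on the real Sobolev space $H^{1/2}(\TT)$ the form $\int_\TT u\,dv$, and write $\Lambda^\circ$ for the annihilator of a subspace $\Lambda$.

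\begin{corollary}
Let $\Lambda\subset H^{1/2}(\TT)$ be a closed subspace containing the constants. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Lambda$ is stable under $u\mapsto|u|$ and is a subspace of codimension $2g$ of $\Lambda^\circ$.
\item[(b)] $\Lambda$ is the space of boundary values of the functions $\psi\circ\pi$, $\psi\in W^{1,2}(\Sigma)$, for a conformal embedding $\pi$ of $\DD$ onto a set of full area in a compact Riemann surface $\Sigma$ of genus $g$.
\end{itemize}
\end{corollary}

\begin{proof}
In both cases $\Lambda$ is a lattice, and the functions in $W^{1,2}(\DD)$ with trace in $\Lambda$ form a pasting $F$. A form in $(dF)^\circ$ is closed on $\DD$, hence exact. So $(dF)^\circ$ consists of the differentials of the functions with trace in $\Lambda^\circ$. We apply Theorem \ref{paste}.
\end{proof}

This may be compared with the description by S. Nag and D. Sullivan \cite{NS} of the positive polarizations of $H^{1/2}$ that come from quasi-symmetric homeomorphisms.

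\begin{remark}
Theorem \ref{main} applies equally to a fundamental domain with empty interior. Let $X\subset\CC$ be a measurable set of positive area, and let $\mu$ be any measurable function on $X$ with $|\mu|<1$. Define $\st$ by $\st(dz+\mu\,d\bar z)=-i(dz+\mu\,d\bar z)$. Let $F$ be a space of functions that are approximately differentiable almost everywhere, and let $d$ be the approximate differential. Whenever this is a measurable complex structure, property (iii) says that the rectification solves $\db\pi=\mu\,\partial\pi$ almost everywhere, in the sense of approximate derivatives.
\end{remark}

\subsection{Rectification of diffusions and currents.}\label{further}

In the plane, a rotation by a right angle exchanges gradients and divergence free fields. We show that the existence of any bounded invertible pointwise operator with this property already characterizes uniformly elliptic energies on surfaces. In a calculus, the \emph{divergence free} forms are the elements of $(dF)^\perp$.

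\begin{theorem}\label{elliptic}
For a non-degenerate, compact and connected calculus, the following conditions are equivalent.
\begin{itemize}
\item[(a)] There is a measurable field $A$ of operators on the spaces $T_x$, with $A$ and $A^{-1}$ uniformly bounded, which maps $dF$ onto a subspace of finite codimension of the divergence free forms.
\item[(b)] The calculus is isomorphic to $W^{1,2}(\Sigma)$, where $\Sigma$ is a compact connected Riemann surface, with an energy $\int_\Sigma B\nabla\psi\cdot\nabla\psi$ whose coefficient $B$ is measurable, symmetric, bounded and uniformly positive.
\end{itemize}
\end{theorem}

\begin{proof}
If (b) holds we take $A=B^{-1}\st$. Assume (a). For $u,\phi\in F_b$,
$$
\int\phi\,(du\cdot A\,du)\,dm=\langle d(\phi u),A\,du\rangle-\tfrac12\langle d\phi,A\,d(u^2)\rangle=0 .
$$
So $du\cdot A\,du=0$ almost everywhere. By polarization and non-degeneracy, $A$ is antisymmetric. Put $|A|=(-A^2)^{1/2}$ and $\st=|A|^{-1}A$, and replace the scalar product of $T_x$ by $\alpha\cdot|A|\beta$, which is uniformly equivalent to it. Then $\st$ is orthogonal, $\st^2=-1$, and (S) holds because $\langle du,A\,dv\rangle=0$.

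The orthogonal complement of $A\,dF$ for the old scalar product contains $dF$ with finite codimension. The space $\cH$ of the new structure lies in this complement and meets $dF$ trivially. So (G) holds, and Theorem \ref{main} gives (b).
\end{proof}

Finally let $\Theta\ne0$ be a closed positive current of bidimension $(1,1)$ on a compact K\"ahler manifold $M$. The $L^2$ theory of $\db$ on such currents goes back to B. Berndtsson and N. Sibony \cite{BS}. Write $\Theta=\tau\,m$, where $m$ is the normalized trace measure and $\tau$ is a field of positive bivectors. Let $\st$ be the complex structure acting on real covectors. The formula $\alpha\cdot\beta=\tau(\alpha\wedge\st\beta)$ defines a semi-definite scalar product on $T_x^*M$, and we let $T_x$ be the quotient by its kernel.

The differential on $C^\infty(M)$ is closable. Indeed let $u_n\to0$ in measure and $du_n\to\alpha$. Replacing $u_n$ by $\arctan u_n$, we may assume that the sequence is bounded. Since $\Theta$ is closed, for smooth $\phi$ and $v$ we have
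$$
\int\phi\,du_n\wedge dv=-\int u_n\,d\phi\wedge dv\to0 ,
$$
so $\alpha=0$. The closure of $C^\infty(M)$ is therefore a non-degenerate calculus which satisfies (S).

\begin{corollary}
If the calculus of $\Theta$ is connected and satisfies {\rm(R)} and {\rm(G)}, then $\Theta$ is a positive multiple of the current of integration on an irreducible compact complex curve.
\end{corollary}

\begin{proof}
Embed $M$ in a Euclidean space and apply Theorem \ref{main} to the coordinate functions. The identity of $M$ is then equal $m$-almost everywhere to $\psi\circ\pi$, where $\psi\in W^{1,2}(\Sigma,M)$. By (iii), $d\psi$ is complex linear almost everywhere, and by Proposition \ref{holo}(a), $\Theta(a)=\lambda\int_\Sigma\psi^*a$ for every smooth $2$-form $a$.

Let $\omega$ be the K\"ahler form. The energy of a map from $\Sigma$ to $M$ is at least the integral of the pull-back of $\omega$, with equality for $\psi$. This integral does not change under small smooth variations projected back to $M$, because smooth maps are dense in $W^{1,2}(\Sigma,M)$ \cite{SU}. So $\psi$ is weakly harmonic. By H\'elein's theorem \cite{He}, a weakly harmonic map from a surface to a compact Riemannian manifold is smooth. Hence $\psi$ is holomorphic and $\Theta=\lambda\,\psi_*[\Sigma]$.
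\end{proof}

\end{document}
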